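\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{que}[theorem]{Question}
\newtheorem{defn}[theorem]{Definition}

\title{Graphs of 26 edges are $3$--apex, with two exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a graph $k$--apex if some set of at most $k$ vertices has planar
complement. Mattman proved that 21 edges are needed for a graph not to be
$2$--apex, so that $K_7$ is a smallest example. We settle the next case, in
which the complete graph is no longer extremal. The smallest graphs that are
not $3$--apex have 26 edges, two fewer than $K_8$, and there are exactly two
of them. We deduce that the least size of a graph that stays intrinsically
knotted after the removal of any one vertex is 27. We also show that the least
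size of a graph that is not $4$--apex is 32, 33, or 34.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite, non--empty, and simple unless we say otherwise. A graph is
$k$--apex if it can be made planar by removing at most $k$ vertices. Let $f(k)$
be the least number of edges in a graph that is not $k$--apex. Kuratowski's
theorem gives $f(0)=9$, and the next two values are also known.

\begin{prop}[\cite{M}, \cite{BM}]\label{propknown}
Every graph with at most 20 edges is $2$--apex, and every graph with at most 14
edges is $1$--apex.
\end{prop}

The first assertion is the main theorem of Mattman~\cite{M}. The graphs $K_6$
and $K_7$ show that $f(1)=15$ and $f(2)=21$. Barsotti and Mattman~\cite{BM}
went on to find all the extremal graphs in both cases. Mattman and
Pierce~\cite{MP} listed the obstructions to being $2$--apex through 23 edges.
They also found 601 obstructions to being $3$--apex, the smallest being $K_8$
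and its relatives, which have 28 edges. As far as we know, no smaller example
has been recorded, and it is natural to ask:

\begin{que}
Is every graph with fewer edges than $K_8$ a $3$--apex graph?
\end{que}

The answer is no. Label the vertices of the cube $v_1,\dots,v_4,w_1,\dots,w_4$
so that $v_iw_j$ is an edge exactly when $i\neq j$. Add four mutually adjacent
vertices $m_1,\dots,m_4$ and join $m_i$ to the antipodal pair $v_i,w_i$. Call
the result $M_{12}$. Let $M_{13}$ be formed from $M_{12}$ by a triangle--Y move:
remove the edges of the triangle $m_1m_2m_3$ and join its vertices to a new
vertex $y$. Both graphs have 26 edges.

\begin{theorem}\label{thmain}
A graph with at most 26 edges and no isolated vertex fails to be $3$--apex if
and only if it is $M_{12}$ or $M_{13}$. In particular, $f(3)=26$.
\end{theorem}

The inequality $f(3)\geq 26$ follows quickly from Proposition~\ref{propknown}.
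The content of the theorem is that this bound is attained, and by these two
graphs only.

A graph is intrinsically knotted (IK) if each of its tame embeddings in
$\mathbb R^3$ has a knotted cycle. Since a $2$--apex graph is not
IK~\cite{BBFFHL,OT}, Mattman's theorem shows that an IK graph needs 21 edges.
Our classification has a consequence of the same kind.

\begin{cor}\label{corIK}
If $G-a$ is IK for every vertex $a$, then $G$ has at least 27 edges. There is
such a graph with exactly 27 edges.
\end{cor}

It also takes us most of the way to the next value of $f$.

\begin{prop}\label{prop4}
Every graph with at most 31 edges is $4$--apex, and there is a graph with 34
edges that is not.
\end{prop}

We have not determined $f(4)$, nor the growth rate of $f$. Borradaile,
Eppstein, and Zhu~\cite{BEZ} showed that removing $23e/120$ vertices suffices
to make a graph of $e$ edges planar, and they record Rossmanith's question of
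whether $e/6$ suffices. In our notation, the following remains open.

\begin{que}
What is $f(4)$? Is $f(k)\geq 6(k+1)$ for every $k$?
\end{que}

Section 2 contains the proof of Theorem~\ref{thmain}, and Section 3 those of
Corollary~\ref{corIK} and Proposition~\ref{prop4}. Our arguments are by hand,
but one step, Lemma~\ref{lemYT}, uses the published computer classification
of~\cite{MP}. The equality $f(3)=26$ does not depend on that step.

\section{Graphs on twenty-six edges}

After some preliminaries, we verify that $M_{12}$ and $M_{13}$ are not
$3$--apex. We then reduce the converse to graphs of minimal degree at least
four. These have eleven, twelve, or thirteen vertices, and each order gets its
own subsection.

\subsection{Definitions and Lemmas}

We write $|G|$ and $\|G\|$ for the numbers of vertices and edges, $\delta(G)$
and $\Delta(G)$ for the least and greatest degree, and $G-a,b$ for the result
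of deleting the vertices $a$ and $b$. The {\bf rank} of a connected graph is
$\|G\|-|G|+1$. A non--planar block has rank at least four, with equality only
for a subdivision of $K_{3,3}$. An outerplanar graph contains no subdivision of
$K_4$ or $K_{2,3}$, and it stays planar when one vertex is added with arbitrary
neighbours.

A Y--triangle move deletes a vertex of degree three and makes its neighbours
mutually adjacent. It preserves planarity. The {\bf family} of a graph consists
of the graphs reached from it by triangle--Y and Y--triangle moves.

\begin{prop}[\cite{BM}, \cite{MP}]\label{proplist}
The minor minimal graphs that are not $2$--apex and have at most 21 edges are
the 20 graphs of the $K_7$ family. Those with 22 edges are the 58 graphs of the
$K_{3,3,1,1}$ family and two $4$--regular graphs on eleven vertices. There are
none with 23 edges.
\end{prop}

To {\bf simplify} a graph, we repeatedly delete vertices of degree at most one,
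smooth vertices of degree two, and discard duplicate edges. This raises no
degree and has no effect on whether the graph is $k$--apex (see~\cite{BM}). Let
$\ell(a)$ be the degree of $a$ plus the number of its neighbours of degree
three. If $\delta(G)\geq3$, then $G-a$ simplifies to a graph with at most
$\|G\|-\ell(a)$ edges.

\begin{lemma}\label{lemloss}
Let $\delta(G)\geq 3$. If $G$ is not $(k+1)$--apex, then
$\ell(a)\leq\|G\|-f(k)$ for every vertex $a$. Unless $G$ is $4$--regular, some
vertex has $\ell(a)\geq5$.
\end{lemma}

\begin{proof}
The first claim holds because $G-a$ is not $k$--apex. If $\ell\leq4$
everywhere, then $\Delta(G)\leq4$ and no vertex of degree four has a neighbour
of degree three. A vertex of degree three would then have $\ell=6$.
\end{proof}

\begin{lemma}\label{lem25}
Every graph with at most 25 edges is $3$--apex.
\end{lemma}

\begin{proof}
Simplify a counterexample $G$ so that $\delta(G)\geq3$. As $f(2)=21$,
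Lemma~\ref{lemloss} shows that $G$ is $4$--regular and that $\|G\|=25$. But a
$4$--regular graph has an even number of edges.
\end{proof}

In particular, if a graph with 26 edges and no isolated vertex is not
$3$--apex, it has minimal degree at least three.

A {\bf theta} is a subdivision of $K_{2,3}$. Its two vertices of degree three
are its {\bf ends}, and the three paths left by deleting them are its
{\bf arcs}. We write $R+x$ for a graph made by adding a vertex $x$ to $R$.

\begin{lemma}\label{lemKur}
Suppose that $R$ is planar and $R+x$ is not.
\begin{enumerate}
\item[(a)] If $R$ contains no subdivision of $K_4$, then it contains a theta
whose three arcs are reached from $x$ by three paths that avoid the ends and
meet only at $x$.
\item[(b)] If $x$ has degree three, then $R$ has a block with at least five
vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subset R+x$ be a subdivision of $K_5$ or $K_{3,3}$; it contains $x$. If
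$K$ subdivides $K_{3,3}$ and $x$ is a branch vertex, we have the configuration
in (a). Otherwise $K-x$ contains a subdivision of $K_4$. For (b), note that
$K-x$ has a $2$--connected subgraph on at least five vertices unless $K$
subdivides $K_5$ and $x$ is a branch vertex.
\end{proof}

\begin{defn}
A {\bf frame} of $G$ is a set $P$ of six vertices together with three
components of $G-P$, the {\bf hubs}, such that every vertex of $P$ has a
neighbour in every hub.
\end{defn}

The next lemma is a version of Mattman's lemma on generalised
$K_{3,3}$'s~\cite{M}.

\begin{lemma}\label{lemframe}
Suppose that $G$ is not $3$--apex. Let $X$ be a set of four vertices such that
one block of $G-X$ has rank at most two and all the others are outerplanar.
Then that block is a theta. Its ends and $X$ form a frame in which each hub
contains one arc.
\end{lemma}

\begin{proof}
Put $R=G-X$. For each $x\in X$ the graph $R+x$ is non--planar, so
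Lemma~\ref{lemKur}(a) applies. The theta it provides lies in the distinguished
block and has rank two, so it equals that block. Being a block, it has its arcs
in three different components of the graph left by deleting its ends from $R$.
Both ends and each $x\in X$ have neighbours in all three.
\end{proof}

\subsection{The two exceptions}

Let $H_{12}=M_{13}-m_4$. Y--triangle moves at $m_1,m_2,m_3,v_4,w_4$ turn
$H_{12}$ into the complete graph on $v_1,v_2,v_3,w_1,w_2,w_3,y$. A single move
at $y$ turns it into $M_{12}-m_4$. Hence $H_{12}$ and $M_{12}-m_4$ belong to
the $K_7$ family, and neither is $2$--apex.

\begin{prop}\label{propex}
Neither $M_{12}$ nor $M_{13}$ is $3$--apex.
\end{prop}

\begin{proof}
Let $S$ be a set of three vertices of $M_{12}$. We may permute the indices and
exchange the $v_i$ with the $w_i$. If $S$ contains some $m_i$, then $M_{12}-S$
is non--planar by the observation above. Three cases remain.

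If $S=\{v_1,v_2,v_3\}$, the connected set $\{v_4,w_1,w_2,w_3\}$ is adjacent to
all four $m_i$, so there is a $K_5$ minor. If $S=\{v_1,v_2,w_3\}$, the same is
true of $\{v_3,v_4,w_1,w_2\}$. If $S=\{v_1,v_2,w_1\}$, smoothing $w_3$ and
$w_4$ reveals a $K_{3,3}$ with parts $\{v_3,v_4,m_2\}$ and $\{w_2,m_3,m_4\}$.

Now let $S$ be a set of three vertices of $M_{13}$. Suppose $y\notin S$. If
$M_{13}-S$ were planar, a Y--triangle move, smoothing, or deletion at $y$ would
show that $M_{12}-S$ is planar (this observation appears in~\cite{MP}). For
$y\in S$, note that $M_{13}-y$ contains a copy of $H_{12}$ with $m_4$ in the
role of $y$, and so is not $2$--apex.
\end{proof}

With Lemma~\ref{lem25}, this proves $f(3)=26$.

\subsection{Minimal degree four}

\begin{lemma}\label{lemYT}
Let $G$ have 26 edges and $\delta(G)\geq3$, and let $G'$ result from a
Y--triangle move at a vertex $z$. If $G$ is not $3$--apex, then neither is
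$G'$, and $G$ is obtained from $G'$ by a triangle--Y move.
\end{lemma}

\begin{proof}
We show that $G'-a$ is not $2$--apex for any $a\in V(G')$. If $a$ is a
neighbour of $z$, then $G'-a$ comes from $G-a$ by smoothing $z$, and this is
clear.

Otherwise, $G-a$ has at most 23 edges and is not $2$--apex, so it has a minor
$N$ listed in Proposition~\ref{proplist}. Fix branch sets for $N$. If $z$ lies
in none of them, or shares one with a neighbour, then $N$ survives the
contraction of a suitable edge at $z$. The contracted graph is a subgraph of
$G'-a$, and we are done. If $\{z\}$ is a branch set, then, as $\delta(N)\geq3$,
it represents a vertex of degree three, and $N$ belongs to one of the two
families. The Y--triangle move at that vertex gives another member of the
family, and this member is a minor of $G'-a$.

So $G'$ is not $3$--apex. By Lemma~\ref{lem25} it has 26 edges, which means
that no two neighbours of $z$ were adjacent in $G$. The move can therefore be
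reversed.
\end{proof}

All triangles of $M_{12}$ lie in $\{m_1,\dots,m_4\}$ and are equivalent under
symmetry, while $M_{13}$ has no triangle. By Lemma~\ref{lemYT} and induction on
the order, Theorem~\ref{thmain} will follow once we show that $M_{12}$ is the
only graph with the following properties.
\begin{equation}\tag{$*$}
\|G\|=26,\qquad \delta(G)\geq4,\qquad G\text{ is not $3$--apex.}
\end{equation}

\emph{For the rest of this section, $G$ satisfies $(*)$ and $n=|G|$.} By
Lemma~\ref{lemloss}, $\Delta(G)\leq5$. Thus $n$ is 11, 12, or 13, and $G$ has
eight, four, or no vertices of degree five, respectively. Since a hub has six
neighbours, \emph{every hub of a frame has at least two vertices}.

The next two lemmas help us find a frame.

\begin{lemma}\label{lemblock}
Suppose that $H=G-a,b$ satisfies $\|H\|\leq|H|+7$. Then $H$ has a vertex of
degree at least four. For any such vertex $c$, no component of $F=H-c$ is a
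tree. Moreover, $F$ has a non--planar block $B$ of rank at most
$\|F\|-|F|+1\leq5$, and its other blocks are outerplanar.
\end{lemma}

\begin{proof}
We have $\|H\|\geq16$, and $\|H\|\geq18$ when $n=13$. So $2\|H\|>3|H|$ and $c$
exists.

Suppose $F$ has a tree component $T$. As $\delta(G)\geq4$, it has at least two
leaves, each adjacent to $c$. The subgraph induced by $T$ and $c$ is planar and
meets the rest of $H$ only at $c$. Since $H$ is not $1$--apex, neither is
$H-T$. Now $\|H-T\|\leq\|H\|-3\leq15$, and by Proposition~\ref{propknown}
equality holds throughout. Hence $n=13$ and $c$ has degree two in $H-T$.
Smoothing $c$ contradicts Proposition~\ref{propknown}.

Every component of $F$ thus has at least as many edges as vertices, and
$\|F\|\leq|F|+4$. As $F$ is non--planar, it has a non--planar block $B$, and
the bound on its rank follows. That rank is at least four. So the other blocks
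in the component of $B$ have rank at most one, as do the other components, with
one possible exception of rank two when $B$ has rank four. In that event
$|B|\geq6$ and $|F|\leq10$, so the exceptional component has at most four
vertices and is outerplanar.
\end{proof}

\begin{lemma}\label{lemnoframe}
Suppose that $G$ has no frame and that $H=G-a,b$ satisfies $\|H\|\leq|H|+7$.
Let $t$ be the number of common neighbours of $a$ and $b$ that have degree four
in $G$. Then $t\leq n-12$. If $t=1$, then $H$ has exactly four vertices of
degree four, and they span at least five edges.
\end{lemma}

\begin{proof}
Take any $c$, $F$, and $B$ as in Lemma~\ref{lemblock}. Deleting from $B$ a
vertex $u$ of degree $d$ in $B$ leaves a connected graph whose rank is smaller
by $d-1$. If the new rank were at most two, Lemma~\ref{lemframe} with
$X=\{a,b,c,u\}$ would give a frame. So $B$ has rank five and maximal degree
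three, and therefore has exactly eight vertices of degree three. It follows
that $\|H\|=|H|+7$ and that $c$ has degree exactly four in $H$. Since
$|F|\leq10$, there is no room for a second component, so $F$ is $B$ with trees
attached.

Let $D$ and $E$ be the sets of vertices of degree four and three in $H$. The
other $t$ vertices of $H$ have degree two, and the degree sum gives
$|D|=16-n+t$. Counting $c$ and the eight vertices just found, $|D\cup E|\geq9$,
that is, $t\leq n-11$.

Suppose $t=n-11$. Then $|D|=5$ and $|E|=4$, and for every choice of $c\in D$
the other eight vertices of $D\cup E$ all have degree three in $B$. In
particular, $H$ has a path from $D$ to $E$. Take a shortest one, from $c\in D$
to $e\in E$. Its inner vertices have degree two, so in $H-c$ one of the three
edges at $e$ is either absent or a bridge. Then $e$ cannot have degree three in
$B$. This contradiction gives $t\leq n-12$.

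If $t=1$, then $n=13$ and $|D|=4$. Let $z$ be the vertex of degree two in $H$.
Suppose $c\in D$ is not adjacent to some other vertex of $D$. That vertex has
degree four in $F$, so $F\neq B$ and $F$ has a leaf. The leaf must be $z$, and
so $c$ is adjacent to $z$. As $z$ has two neighbours in $H$, at most one pair
in $D$ is non--adjacent.
\end{proof}

Our last lemma recognises $M_{12}$.

\begin{lemma}\label{lemcube}
Suppose that $G$ has an induced subgraph $J$ made of four disjoint edges
$p_iq_i$, $1\leq i\leq4$, where each of the first two is joined to each of the
last two by a perfect matching. Suppose that four further vertices
$m_1,m_2,m_3,m_4$ have neighbourhoods $\{p_1,p_2\}$, $\{q_1,q_2\}$,
$\{p_3,p_4\}$, $\{q_3,q_4\}$ in $J$. Finally, suppose that $G-J$ is either the
complete graph on the $m_i$ or a union of two triangles $m_1m_2s$ and
$m_3m_4s$. Then $G=M_{12}$.
\end{lemma}

\begin{proof}
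The hypotheses account for all 26 edges. Assume that $p_1$ and $p_2$ have a
common neighbour in $J$; by symmetry it is $p_3$. Let $X=\{m_1,m_4,q_1,q_2\}$.
In $G-X$, each of $p_1,p_2,m_3$ is adjacent to $p_3$ and to one end of the edge
$p_4q_4$. The rest of $G-X$ is a leaf $q_3$ at $p_3$ and a pendant path at
$m_3$. So $G-X$ has rank two and Lemma~\ref{lemframe} applies. The ends of the
theta are $p_3$ and one of $p_4,q_4$, and the vertices $p_1,p_2,m_3$ lie in
different hubs. The other one of $p_4,q_4$ lies in at most one hub, so
$\{p_1\}$ or $\{p_2\}$ is a hub, which is impossible.

Thus $p_1,p_2$ have no common neighbour in $J$, and by symmetry neither do
$p_3,p_4$. After exchanging the indices 3 and 4 on the $p_i$ and $q_i$ if
necessary, $J$ consists of the cycles $p_1p_3q_2q_4$ and $q_1q_3p_2p_4$ and the
edges $p_iq_i$. This is a cube, and each $m_i$ is joined to an antipodal pair.
If $G-J=K_4$, then $G=M_{12}$. Otherwise, deleting three vertices of one colour
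class of the cube leaves, up to subdivision and a leaf, the outerplanar graph
$G-J$ with one vertex added. This is planar, contrary to $(*)$.
\end{proof}

\subsection{Eleven vertices}

\begin{prop}
No graph on eleven vertices satisfies $(*)$.
\end{prop}

\begin{proof}
A frame requires twelve vertices, so $G$ has none. Among the eight vertices of
degree five there is a non--adjacent pair $a,b$. Then $G-a,b$ has nine vertices
and 16 edges, and Lemma~\ref{lemnoframe} gives $t\leq-1$.
\end{proof}

\subsection{Twelve vertices}

\begin{lemma}\label{lemK4}
If $n=12$, the four vertices of degree five are mutually adjacent.
\end{lemma}

\begin{proof}
Suppose two of them, $a$ and $b$, are not adjacent. Then $H=G-a,b$ has ten
vertices and 16 edges. Take $c$, $F$, and $B$ as in Lemma~\ref{lemblock}. Since
$|F|=9$ and $\|F\|\leq12$, the block $B$ has rank four and is a subdivision of
$K_{3,3}$. Also, $c$ has at least four neighbours in $F$, so $S=\{a,b,c\}$
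spans at most one edge.

Apply Lemma~\ref{lemframe} to $S$ together with any branch vertex of $B$. The
three branch vertices in the opposite part lie in different hubs. As no hub is
a single vertex, each of the six branch vertices is adjacent to one of the
three remaining vertices of $F$. Each of those three is adjacent to at most two
branch vertices, and to two only if it is the sole subdividing vertex on an
edge of $K_{3,3}$. Hence $F$ is a $K_{3,3}$, with parts $\{x_1,x_2,x_3\}$ and
$\{y_1,y_2,y_3\}$, in which each edge $x_iy_i$ is subdivided by a vertex $z_i$.

At most two of the $z_i$ have degree five in $G$, so we may assume that $z_1$
is not adjacent to some $s\in S$. Write $S=\{s,s',s''\}$ with $s$ and $s'$
non--adjacent. Then $G-x_1,y_1,s''$ is planar: draw $s$ inside the cycle
$x_2z_2y_2x_3z_3y_3$, and draw $s'$ and $z_1$ outside it. This contradicts
$(*)$.
\end{proof}

We use the following set--up here and in the next subsection. Suppose that two
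hubs of a frame $P$ are edges $p_1q_1$ and $p_2q_2$ whose four vertices have
degree four. Each of these hubs sends exactly six edges to $P$, so it partitions
$P$ into two {\bf triples}, the neighbourhoods in $P$ of its two vertices. Let
$\Gamma=G-p_1,q_1,p_2,q_2$. Since $G$ is not $3$--apex,
\begin{equation}\tag{$**$}
\text{adding to $\Gamma$ a vertex joined to a triple gives a non--planar graph.}
\end{equation}

\begin{prop}
The only graph on twelve vertices that satisfies $(*)$ is $M_{12}$.
\end{prop}

\begin{proof}
Let $Q$ be the clique of Lemma~\ref{lemK4}. Suppose first that $G$ has no
frame. Deleting two vertices of $Q$, or a vertex of $Q$ and a non--neighbour,
leaves ten vertices and 17 edges. By Lemma~\ref{lemnoframe}, such a pair has no
common neighbour outside $Q$. Let $a\in Q$, and let $z$ be one of its two
neighbours outside $Q$. The other three neighbours of $z$ then lie outside $Q$,
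and at most one of them is adjacent to $a$. Taking $b$ to be another of them
gives a contradiction.

So $G$ has a frame $P$, and its hubs are three edges. A vertex of $P$ has at
most two neighbours in $P$, and no edge joins two hubs. Hence $Q$ meets exactly
one hub, $pq$, and the other two hubs give triples and a graph $\Gamma$ as
above. In $\Gamma$, the vertices of $P\cap Q$ have degree three and those of
$P\setminus Q$ have degree two.

Suppose $p\in Q$ and $q\notin Q$. Then $q$ is adjacent to all three vertices of
$P\setminus Q$, the vertex $p$ is adjacent to one of them, and the other two
are adjacent to each other. The blocks of $\Gamma$ are a $K_4$ and two
triangles, contradicting $(**)$ and Lemma~\ref{lemKur}(b).

Thus $Q=\{p,q,x,x'\}$. Exactly four edges join $\{p,q\}$ to the four vertices
of $P\setminus Q$, one to each, and so $P\setminus Q$ induces two disjoint
edges $E$ and $E'$. If both vertices of $E$ are adjacent to $p$, or both to
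$q$, the blocks of $\Gamma$ are again a $K_4$ and two triangles. Therefore
$\Gamma$ is a $K_4$ together with two paths of length three from $p$ to $q$.

This graph has a planar drawing with $E$ and $E'$ on one face. It also has one
with either of $x,x'$ and either of $E,E'$ on one face. By $(**)$, the first
drawing shows that every triple meets $\{x,x'\}$. The complement of a triple in
$P$ is a triple, so each contains exactly one of $x,x'$. The other drawings
then show that each triple contains one vertex of $E$ and one of $E'$. Now
Lemma~\ref{lemcube} applies with $\{m_1,m_2\}=\{x,x'\}$ and
$\{m_3,m_4\}=\{p,q\}$.
\end{proof}

\subsection{Thirteen vertices}

In this case $G$ is $4$--regular. It is connected, for otherwise it would be
the disjoint union of a graph with at most 12 edges and one with at most 16,
and so $3$--apex by Proposition~\ref{propknown}.

\begin{lemma}
If $n=13$, then $G$ has a frame.
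\end{lemma}

\begin{proof}
Suppose not. Lemma~\ref{lemnoframe} applies to every non--adjacent pair, so no
such pair has two common neighbours. In particular, no four vertices span
exactly five edges. The second part of that lemma now says that the common
non--neighbours of two vertices at distance two form a $K_4$.

Let $a_1,\dots,a_4$ be such a $K_4$, and let $b_i$ be the fourth neighbour of
$a_i$. Since $G$ has no $K_5$ component, $b_i$ is non--adjacent to some $a_j$.
Its neighbours in the $K_4$ are common neighbours with $a_j$, so $a_i$ is the
only one. Thus the $b_i$ are distinct. They are also non--adjacent, since an
edge $b_ib_j$ would give $a_i$ and $b_j$ two common neighbours. But $a_1$ and
$b_2$ are at distance two and have $b_3$ and $b_4$ among their common
non--neighbours, a contradiction.
\end{proof}

\begin{prop}
No graph on thirteen vertices satisfies $(*)$.
\end{prop}

\begin{proof}
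Let $P$ be a frame. Its hubs have at most seven vertices in all, so two of them
are edges $p_1q_1$ and $p_2q_2$. These give triples and a graph $\Gamma$
satisfying $(**)$. In $\Gamma$ the vertices of $P$ have degree two, and the
three others, $r,s,t$, have degree four. The graph $\Gamma$ is connected, as the
third hub is adjacent to all of $P$, and a vertex outside $P$ and the hubs has
its neighbours in $P$.

There is no subdivision of $K_4$ in $\Gamma$, so it contains a theta by
Lemma~\ref{lemKur}(a). Regard $\Gamma$ as a subdivision of a $4$--regular
multigraph on $r,s,t$, with loops allowed. The multiplicities of $rt$, $rs$,
and $st$ have the same parity. Up to symmetry they must therefore be $(3,1,1)$
or $(2,2,2)$. In either case, deleting the ends of a theta puts its arcs in
different components. So by Lemma~\ref{lemKur}(a), for each triple there is a
theta whose ends separate the three vertices of the triple from one another.

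Suppose the multiplicities are $(3,1,1)$, so that there is a loop at $s$. Every
theta has ends $r$ and $t$. Hence each component of $\Gamma-r,t$ contains at
most one vertex of each triple, and so at most two vertices of $P$. As $G$ is
simple, the loop carries exactly two, $x$ and $x'$, and $s$ is adjacent to $r$
and $t$. The other four vertices of $P$ are distributed over the three edges
$rt$ as $2+1+1$ or $2+2+0$.

In the first case, $r$ and $t$ are non--adjacent and have three common
neighbours. Smoothing these in $G-r,t$, and discarding the duplicate edge
$xx'$, leaves at most $18-4=14$ edges. Then $G-r,t$ is $1$--apex, contrary to
$(*)$. In the second case, each triple has one vertex in each of the three
adjacent pairs of $P$. Lemma~\ref{lemcube} applies with the triangles $xx's$
and $rts$ and gives $G=M_{12}$, which is absurd.

Now suppose the multiplicities are $(2,2,2)$. Call the union of two parallel
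edges of the multigraph a \emph{side}. Call two vertices of $P$ \emph{opposite}
if they lie on different edges of the same side. By the separation property,
each triple consists of an opposite pair and a vertex on another side.

Suppose $x,x'\in P$ have the same neighbour in each of the first two hubs, say
$p_1$ and $p_2$. In the non--planar graph $G-x,x',q_2$, delete the leaf $p_2$
and smooth $p_1$. What remains is $\Gamma-x,x'$ with one vertex added. Hence
\emph{$\Gamma-x,x'$ is not outerplanar}. In particular, $x$ and $x'$ are not
opposite, since deleting an opposite pair leaves only edges and cycles as
blocks. As they lie in a common triple, they are on different sides.

It follows that the two hubs partition $P$ differently. We may number the
vertices of $P$ so that the partitions are
\[
\{1,2,3\},\ \{4,5,6\}\qquad\text{and}\qquad\{1,2,4\},\ \{3,5,6\}.
\]
Then 1 and 2 are on different sides, and so are 5 and 6. Each of 3 and 4 is
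therefore opposite to 5 or to 6. So the side containing neither 5 nor 6 carries
at most one vertex of $P$, and one of its edges is not subdivided. Apart from
pendant paths, $\Gamma-5,6$ is then a cycle with one chord. This is
outerplanar, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thmain}.

\section{Graphs on twenty-seven or more edges}

We prove Corollary~\ref{corIK} in the first subsection and
Proposition~\ref{prop4} in the other two.

\subsection{Twenty-seven edges}

We need the following facts. The graphs $K_7$~\cite{CG} and
$K_{3,3,1,1}$~\cite{F} are IK. So is any graph that has an IK minor, or that
comes from an IK graph by a triangle--Y move~\cite{MRS}. A member of the $K_7$
family is IK only if it can be reached from $K_7$ by triangle--Y moves
alone~\cite{GMN,HNTY}.

\begin{proof}[Proof of Corollary~\ref{corIK}]
Let $\|G\|\leq26$. If $G$ is $3$--apex, some $G-a$ is $2$--apex and so not IK.
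Otherwise $G$ is $M_{12}$ or $M_{13}$, up to isolated vertices. Now
$M_{12}-m_1$ is a member of the $K_7$ family with eleven vertices, just two of
which have degree three. A graph reached from $K_7$ by four triangle--Y moves
has at least four such vertices, since the new vertices never lie in a
triangle. So $M_{12}-m_1$ is not IK, and neither is its subdivision
$M_{13}-m_1$.

For the example, begin with the cube, labelled as before, and add the edge
$v_4w_4$. For $i=1,2,3$ add a vertex $m_i$ joined to $v_i$ and $w_i$. Then add
a vertex $a$ joined to $m_1,m_2,m_3,v_4$ and a vertex $b$ joined to
$m_1,m_2,m_3,w_4$. The resulting graph $L$ has $12+1+6+8=27$ edges. Up to
symmetry its vertices are $a$, $v_4$, $v_1$, and $m_1$.

The graph $L-a$ contains $H_{12}$, with $b$ in the role of $y$, and so is IK.
In each of the other three cases, contract $bw_4$ to a vertex $b$ and make the
Y--triangle moves shown below. No edges are lost in these moves, so they can be
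reversed by triangle--Y moves.
\begin{center}
\begin{tabular}{c|c|l}
graph & moves at & result\\ \hline
$L-v_4$ & $a,w_1,w_2,w_3$ & $K_7$\\
$L-v_1$ & $m_1,w_2,w_3$ &
 $K_{3,3,1,1}$ on $\{a,v_2,v_3\},\{w_1,m_2,m_3\},\{b\},\{v_4\}$\\
$L-m_1$ & $a,v_1,w_1$ &
 $K_{3,3,1,1}$ on $\{v_2,w_2,m_3\},\{v_3,w_3,m_2\},\{b\},\{v_4\}$
\end{tabular}
\end{center}
Thus each of these three graphs has an IK minor.
\end{proof}

\subsection{Thirty-one edges}

\begin{prop}
Every graph with at most 31 edges is $4$--apex.
\end{prop}

\begin{proof}
Let $G$ be a counterexample, simplified so that $\delta(G)\geq3$. By
Lemma~\ref{lemloss}, $\ell\leq\|G\|-26\leq5$ at every vertex. Either some vertex
has $\ell=5$, or $G$ is $4$--regular with at most 30 edges. In both cases some
$G-a$ simplifies to a graph with at most 26 edges, which must be $M_{12}$ or
$M_{13}$. Each of these has a vertex of degree five. Hence $\Delta(G)=5$ and
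$\|G\|=31$.

Deleting any vertex of degree five now leaves $M_{12}$ or $M_{13}$, according
to the order of $G$. Fix such a vertex $u$, and label $G-u$ as in the
introduction. The vertex $m_4$ also has degree five, so $G-m_4\cong G-u$.

Suppose $G-u=M_{12}$. In $M_{12}$, every vertex of a triangle has degree five.
Since $m_1m_2m_3$ is a triangle of $G-m_4$, the vertex $m_1$ has degree six in
$G$, a contradiction.

Suppose $G-u=M_{13}$. The six vertices $y,m_1,m_2,m_3,v_4,w_4$ have degree
three in $G-u,m_4$, whereas $G-m_4$ has only one vertex of degree three. So $u$
is adjacent to five of the six, including some $m_i$. It is not adjacent to
$y$, because $G-m_4$ has no triangle. Then in $G$ the vertex $m_i$ has degree
five and its neighbour $y$ has degree three. This gives $\ell(m_i)\geq6$,
again a contradiction.
\end{proof}

\subsection{Thirty-four edges}

Define $M_{15}$ like $M_{12}$, but with five indices: its edges are $v_iw_j$
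and $m_im_j$ for $i\neq j$, together with $m_iv_i$ and $m_iw_i$. It has 40
edges, and $M_{15}-m_5$ has 34.

\begin{prop}
The graph $M_{15}$ is not $5$--apex. Hence $M_{15}-m_5$ is not $4$--apex.
\end{prop}

\begin{proof}
Delete five vertices. If two have the same index, the other four indices induce
an $M_{12}$ that has lost at most three vertices, and Proposition~\ref{propex}
applies. So assume that one vertex of each index is deleted. By symmetry, we
delete $w_i$ for the first $\alpha$ indices, $v_i$ for the next $\beta$, and
$m_i$ for the rest, where $\alpha\geq\beta$.

If $\alpha=5$, the $m_i$ form a $K_5$. If $\alpha=4$, contracting
$\{v_1,\dots,v_4,w_5\}$ gives a $K_5$ with $m_1,\dots,m_4$. If $\alpha=3$,
contract $\{m_1,m_2,m_3\}$ to a vertex $m$ to get a $K_{3,3}$ with parts
$\{v_1,v_2,v_3\}$ and $\{w_4,w_5,m\}$.

Let $\alpha=2$, and contract the surviving $m_i$ to a vertex $m$. For $\beta=0$
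there is a subdivided $K_5$ on $v_1,v_2,w_3,w_4,w_5$. For $\beta=1$ there is a
subdivided $K_{3,3}$ with parts $\{v_1,v_2,w_3\}$ and $\{w_4,w_5,m\}$. For
$\beta=2$ there is a subdivided $K_5$ on $v_1,v_2,w_3,w_4,m$.

Finally, if $\alpha\leq1$, the eight vertices $v_1,v_3,v_4,v_5,w_2,w_3,w_4,w_5$
survive. They induce a bipartite graph with 13 edges, which is non--planar by
Euler's formula.
\end{proof}

\end{document}
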